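\documentclass[12pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[authoryear, round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SD}{\mathcal{S}}
\newcommand{\CI}{\widehat{\mathrm{CI}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Diam}{\mathrm{Diam}}
\title{Short Proofs of Validity and Width for\\ Honest Inference in Stochastic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This manuscript gives short proofs of the two main guarantees, validity and diameter, for the sample-splitting confidence sets of Takatsu and Kuchibhotla. Validity is deduced from the ordinary Berry--Esseen theorem, without quoting any normal approximation for Student's statistic. The diameter bound follows from one application of Markov's inequality and holds for all initial estimators at once. We recover the original validity bound at every significance level up to $\Phi(1)\approx 0.84$, and at every level for identically distributed observations. An example shows that the original statement can fail in the remaining case.
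\end{abstract}

\section{Introduction}
This manuscript concerns confidence sets for a minimizer $\theta_0$ of an objective that must be estimated from data. \citet{TK}, henceforth TK, compute an initial estimator from one part of the sample. They then retain each parameter whose estimated objective, on the other part, does not significantly exceed that of the initial estimator. Their main result has two halves.
\begin{enumerate}
\item \textbf{Validity.} The miscoverage exceeds the nominal level by at most a dimension-free remainder of Berry--Esseen type (their Theorem 7, with its consequences, Theorems 8 and 9).
\item \textbf{Diameter.} The set shrinks at a rate that adapts to the unknown curvature of the objective (their Theorem 13, with its unstudentized companion, Theorem 12).
\end{enumerate}
We reprove both halves, and no result of TK is used.

\paragraph{Motivation: Where the Difficulty Lies.}
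TK obtain validity by quoting the Berry--Esseen bound for Student's statistic of \citet{BBG}. That theorem contains the difficulty, and its established proofs use Fourier analysis or Stein's method. TK obtain the diameter bound by conditioning on the initial estimator, through a coupling when the data are dependent. For the studentized set they then control five events, three of them by peeling.

\paragraph{Summary of Methods and Contributions.}
For validity, we linearize the standard deviation, which leaves a remainder $U^2$ with $U$ a sum of independent variables. Splitting the indices in two gives $U^2\le 4\max\{U_A^2,U_B^2\}$. Each of these squares is independent of the opposite half of the sample, and the ordinary Berry--Esseen theorem for that half disposes of it.

For the diameter, we note that a point far enough away to violate the bound is farther from $\theta_0$ than the initial estimator is. A single local supremum therefore controls the noise at both points. No conditioning or coupling is needed, and one integral replaces the shells.

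The shorter arguments also prove more. The validity bound quantifies conservativeness and accounts for unequal means. The diameter bound has no mixing term, and under independence it needs no condition on the squared empirical process. Section~\ref{sec:history} identifies the ideas taken from earlier work.

\paragraph{Organization.}
Section~\ref{sec:construction} recalls the construction. Sections~\ref{sec:validity} and~\ref{sec:rates} state the validity and diameter results, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the supplement.

\paragraph{Notation.}
We write $\Phi$ for the standard normal distribution function, $\Psi=1-\Phi$, and $\E^*$ for outer expectation. Unless stated otherwise, $C$ is an absolute constant whose value may vary. For $x\in\mathbb{R}^n$ with $n\ge2$ and average $\bar x$, let
\[
\SD(x)=\Big(\frac{n}{n-1}\sum_i (x_i-\bar x)^2\Big)^{1/2}.
\]
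This is a seminorm that vanishes on constant vectors, and $\SD(x)\le\sqrt2\,\|x\|_2$.

\section{Construction of the Confidence Sets}\label{sec:construction}
Let $\M$ be an objective on a metric space $(\Theta,\|\cdot\|)$ with a minimizer $\theta_0$. Let $\widehat\M$ be an estimator of $\M$ based on $D_2=(Z_1,\ldots,Z_n)$, and let $\widehat\theta_1$ be based on another sample $D_1$. Define
\[
d(\theta)=\|\theta-\theta_0\|,\qquad \CC(\theta)=\M(\theta)-\M(\theta_0),\qquad
G(\theta)=\widehat\M(\theta)-\widehat\M(\theta_0)-\CC(\theta).
\]
In \emph{M-estimation}, $\widehat\M(\theta)=n^{-1}\sum_i m_\theta(Z_i)$ and $\M=\E\widehat\M$. We then write $f_\theta\in\mathbb{R}^n$ for the vector with entries $m_\theta(Z_i)-m_{\theta_0}(Z_i)$. As in TK, $\theta_0$ minimizes every marginal risk, so $\E f_\theta$ has non-negative entries.

Given $\alpha\in(0,1)$, put $z=\Phi^{-1}(1-\alpha)$. For a reference point $\eta\in\Theta$, let
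\[
\CI(\eta)=\big\{\theta\in\Theta:\ \widehat\M(\theta)-\widehat\M(\eta)\le z\,\SD(f_\theta-f_\eta)/n\big\}.
\]
The studentized set $\CI^{\mathtt{CLT}}_{N,\alpha}$ of TK is $\CI(\widehat\theta_1)$. When $z=0$ the definition makes sense for any objective and any $n\ge1$, and it gives their set $\CI^\dagger_N$.

\section{Validity of the Studentized Confidence Set}\label{sec:validity}
Consider M-estimation with independent observations and $n\ge2$. Conditioning on $D_1$ makes $\widehat\theta_1$ a fixed point $\eta$. Write $\mu=\E f_\eta$ and $\xi=f_\eta-\mu$. For any $V>0$, set
\[
\bar\xi_i=V^{-1}\xi_i\mathbf{1}\{|\xi_i|\le V\},\qquad M^2=\sum_i\Var(\bar\xi_i),
\]
\[
R=\sum_i\PP(|\xi_i|>V)+\frac1M\sum_i|\E\bar\xi_i|+\frac1{M^3}\sum_i\E|\bar\xi_i|^3,
\]
with $R=\infty$ if $M=0$.

\begin{theorem}\label{thm:validity}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}[label=\normalfont(\roman*)]
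\item If $\alpha\le1/2$, then
\[
\PP(\theta_0\notin\CI(\eta))\le\Psi\Big(z+\frac{n\CC(\eta)}{VM}\Big)+CR\le\alpha+CR.
\]
\item If $\alpha>1/2$ and $|z|\,\SD(\mu)\le\sum_i\mu_i$, then $\PP(\theta_0\notin\CI(\eta))\le\alpha+CR$.
\end{enumerate}
The condition on $\mu$ in {\normalfont(ii)} holds whenever $\alpha\le\Phi(1)$ or the $\mu_i$ are equal.
\end{theorem}

Averaging over $D_1$ bounds the miscoverage by $\alpha+\E\min\{1,CR\}$, which is Theorem 7 of TK. Two choices of $V$ give their Theorems 8 and 9 in the same way.

\begin{corollary}\label{cor:validity}
Suppose that case {\normalfont(i)} or {\normalfont(ii)} applies.
\begin{enumerate}[label=\normalfont(\alph*)]
\item Let $B^2=\sum_i\E\xi_i^2\in(0,\infty)$ and $\Lambda=\sum_i\E[(\xi_i/B)^2\min\{1,|\xi_i|/B\}]$. The miscoverage is at most $\alpha+C\Lambda$. In case {\normalfont(i)} it is at most $\Psi(z+n\CC(\eta)/B)+C\Lambda$.
\item If the observations are IID and $V$ satisfies $n\E\bar\xi_1^2=1$, the miscoverage is at most $\alpha+CR_*$, where $R_*=n\PP(|\xi_1|>V)+n|\E\bar\xi_1|+n\E|\bar\xi_1|^3$.
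\end{enumerate}
\end{corollary}

TK state their bounds for all $\alpha\in(0,1)$ and all mean vectors. Their proof applies a result for centered variables, which amounts to replacing $\SD(f_\eta)$ by $\SD(\xi)$. These agree when the $\mu_i$ are equal, but not in general. Theorem~\ref{thm:validity} closes this gap for $\alpha\le\Phi(1)$. Beyond that level the unrestricted statement is false.

\begin{example}
Let $\Theta=\{0,1\}$, $m_\theta(x)=\theta x$ and $\eta=1$. Take $Z_i\sim\mathcal N(\mu_i,1)$ with $\mu_1=b>0$ and $\mu_i=1$ for $i\ge2$, so that $\theta_0=0$. For $z<0$, miscoverage is the event $\sum_iZ_i<|z|\,\SD(Z)$. As $b\to\infty$, the ratio $\sum_iZ_i/\SD(Z)$ tends to one in probability. Hence the miscoverage tends to one if $\alpha>\Phi(1)$. Yet for $V=B$, both $\Lambda$ and $R$ are at most $Cn^{-1/2}$, whatever the value of $b$.
\end{example}

The proofs appear in Section~\ref{sec:proof-validity}.

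\section{Convergence Rates of the Confidence Sets}\label{sec:rates}
Let $p=1+\gamma\ge1$ and $c_0>0$. The conditions below are those of TK, with their labels.
\begin{enumerate}[leftmargin=1.6cm]
\item[\textbf{(A1)}] $\CC(\theta)\ge c_0\,d(\theta)^p$ for all $\theta\in\Theta$.
\item[\textbf{(A2)}] $\E^*\sup_{d(\theta)<t}|G(\theta)|\le\phi(t)$ for all $t>0$.
\item[\textbf{(A3)}] $\PP(h(\widehat\theta_1)\ge C_{\mathtt{init}}s)\le\varepsilon_{\mathtt{init}}$, where $h(\eta)=\E|\widehat\M(\eta)-\widehat\M(\theta_0)|$ for fixed $\eta$.
\item[\textbf{(A4)}] $\omega^2=\omega_{\mathtt{emp}}^2+\omega_{\mathtt{pop}}^2$, where for all $t>0$,
\[
\E^*\sup_{d(\theta)<t}\big|\|f_\theta\|_2^2-\E\|f_\theta\|_2^2\big|\le n\,\omega_{\mathtt{emp}}^2(t),\qquad
\sup_{d(\theta)<t}\E\|f_\theta\|_2^2\le n\,\omega_{\mathtt{pop}}^2(t).
\]
\item[\textbf{(A5)}] $\PP(\CC(\widehat\theta_1)^2>\widetilde C_{\mathtt{init}}\widetilde s^{\,2})\le\widetilde\varepsilon_{\mathtt{init}}$.
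\end{enumerate}
In (A5), TK add a non-negative variance term to $\CC(\widehat\theta_1)^2$, which we do not need. The functions $\phi(t)/t^q$ and $\omega(t)/t^q$ are assumed non-increasing for some $q<p$. Choose $r,u>0$ with
\begin{equation}\label{eq:rates}
\phi(c_0^{-1/p}r^{2/p})\le r^2,\qquad \omega(c_0^{-1/p}u^{2/p})\le n^{1/2}u^2,
\end{equation}
and set $\rho=c_0^{-1/p}\max\{r,u\}^{2/p}$. If $z=0$, we drop (A4), allow a general objective, and take $\omega=0$ and $u=0$.

\begin{theorem}\label{thm:diameter}
Assume {\normalfont(A1)}, {\normalfont(A2)} and {\normalfont(A4)}, and let $\lambda\ge1$. With probability at least $1-\frac{6p}{p-q}(1+|z|)\lambda^{q-p}$,
\[
\Diam\big(\CI(\eta)\big)\le2\max\big\{\lambda\rho,\ (2\CC(\eta)/c_0)^{1/p}\big\}\qquad\text{for all }\eta\in\Theta.
\]
\end{theorem}

No independence is assumed. Since the event is the same for every $\eta$, any estimator may be substituted.

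\begin{corollary}\label{cor:diameter}
Assume the conditions of Theorem~\ref{thm:diameter}, and let $\varepsilon\in(0,1)$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item Under {\normalfont(A5)}, with probability at least $1-\varepsilon-\widetilde\varepsilon_{\mathtt{init}}$,
\[
\Diam\big(\CI(\widehat\theta_1)\big)\le Cc_0^{-1/p}\Big\{\Big(\frac{1+|z|}{\varepsilon}\Big)^{1/(p-q)}(r^{2/p}+u^{2/p})+\widetilde s^{\,1/p}\Big\}.
\]
\item If $z=0$ and {\normalfont(A3)} holds, then with probability at least $1-\varepsilon-\varepsilon_{\mathtt{init}}$,
\[
\Diam\big(\CI(\widehat\theta_1)\big)\le Cc_0^{-1/p}\big\{\varepsilon^{-1/(p-q)}r^{2/p}+s^{1/p}\big\}.
\]
\end{enumerate}
Here $C$ depends only on $p$, $q$, and $\widetilde C_{\mathtt{init}}$ or $C_{\mathtt{init}}$, respectively.
\end{corollary}

Part (a) implies Theorem 13 of TK. Part (b) implies their Theorem 12 and removes its $\beta$-mixing term. The next result is not needed for either implication, but it shortens the verification of the conditions in applications.

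\begin{corollary}\label{cor:square}
For independent observations, Theorem~\ref{thm:diameter} holds with $22$ in place of $6$ if {\normalfont(A4)} is weakened to $\sup_{d(\theta)<t}\SD(\E f_\theta)\le\sqrt{2n}\,\omega(t)$ for all $t>0$. In particular, $\omega_{\mathtt{emp}}$ can be discarded, and for IID observations one may take $\omega=0$ and $u=0$.
\end{corollary}

The proofs appear in Section~\ref{sec:proof-rates}.

\section{Concluding Remarks}\label{sec:conclusion}
The two guarantees rely on different features of the construction. Validity uses sample splitting and nothing about the geometry of $\Theta$. The diameter bound uses the geometry and no sample splitting. We have not revisited the multiplicative error bounds, the localized diameter bounds or the applications in TK. It would be useful to learn whether Corollary~\ref{cor:square} can relax their sample size requirement for linear regression.

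\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{E.\arabic{equation}}
\renewcommand{\theHsection}{S.\arabic{section}}
\renewcommand{\theHequation}{E.\arabic{equation}}
\begin{center}\Large\bf Supplement\end{center}

\section{Review of History}\label{sec:history}
\begin{itemize}
\item The confidence sets and conditions are those of TK, who trace the construction to \citet{RV} and earlier work. \citet{Miyazaki} studies a relative without sample splitting, under uniform Donsker conditions.
\item The third-moment Berry--Esseen bound for Student's statistic is due to \citet{BG} and \citet{BBG}. \citet{Shao} proved it by Stein's method; see also \citet{LSZ}. For centered variables and $H_i=|\zeta_i|$, Lemma~\ref{lem:main} below is this known bound in self-normalized form.
\item The closest arguments are those of \citet{Novak} and \citet{Pinelis}, who linearize the square root and apply the ordinary Berry--Esseen theorem. Step 1 below follows that plan. Pinelis controls the remainder with a Chebyshev-type inequality, and his bound involves fourth and sixth moments. Our Step 2 needs only third moments.
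\item Truncating at the reciprocal of the threshold is a device of \citet{JSW}. Conditioning on part of the sample is familiar for nonlinear statistics, as in \citet{vanZwet}. We have not seen the two combined as in Step 2. The choice $V=B$ in Corollary~\ref{cor:validity} goes back to \citet{Katz} and is also used by TK.
\item The integral in the proof of Theorem~\ref{thm:diameter} is a continuous form of peeling \citep[Theorem 3.2.5]{VW}, close to the weighted suprema of \citet{Massart}. The main saving comes from placing the reference point under the same supremum as the candidate.
\end{itemize}

\section{Proofs from Section~\ref{sec:validity}}\label{sec:proof-validity}
We quote two classical inequalities. Let $w_i$ be independent and centered, with sum $W$ and $\tau^2=\Var(W)$. The Berry--Esseen theorem \citep[see][]{Vershynin}, for $\tau>0$, and the inequality of \citet{Rosenthal} state that
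\[
\sup_t|\PP(W>t)-\Psi(t/\tau)|\le C\tau^{-3}\sum_i\E|w_i|^3,\qquad
\E|W|^3\le C\Big(\tau^3+\sum_i\E|w_i|^3\Big).
\]

\subsection{A Lemma on Self-normalized Sums}
\begin{lemma}\label{lem:main}
Let $(\zeta_i,H_i)$, $1\le i\le n$, be independent pairs with $\E\zeta_i=0$, $\sum_i\E\zeta_i^2=1$ and $H_i\ge0$. Put
\[
S=\sum_i\zeta_i,\qquad L=\sum_i\E(|\zeta_i|^3+H_i^3)+\Big|\sum_i\E H_i^2-1\Big|.
\]
Then for all $z\ge0$ and $\Delta\ge-1$,
\[
\big|\PP(S>\Delta+z\|H\|_2)-\Psi(z+\Delta)\big|\le CL.
\]
\end{lemma}

Steps 1 and 2 of the proof give the upper bound, which is all that levels $\alpha\le1/2$ require.

\begin{proof}
Write $k=1+z$ and $x=z+\Delta$, so that $k\le2+x$. We may assume $kL\le c$ for a small absolute constant $c$. Indeed, the claim is trivial if $L>c$. If $L\le c<kL$, use that both probabilities are non-increasing in $z$. At $z'=c/L-1$ the normal tail is at most $\Psi(c/L-2)\le CL$, so the claim at $z'$ bounds both by $CL$.

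\paragraph{Step 1: the linear part.}
Define
\[
Y_i=\min\{H_i,1/k\}^2,\qquad v=\sum_i\E Y_i,\qquad U=\sum_iY_i-v.
\]
Let $w_i=\zeta_i-\frac z2(Y_i-\E Y_i)$, whose sum is $W=S-zU/2$. The pointwise bounds $kY_i\le H_i$, $kY_i^2\le H_i^3$ and $0\le H_i^2-Y_i\le kH_i^3$ give, respectively,
\begin{equation}\label{eq:moments}
\sum_i\E|w_i|^3\le CL,\qquad z\sum_i\Var(Y_i)\le L,\qquad |v-1|\le kL.
\end{equation}
Since $|\zeta_i|Y_i\le|\zeta_i|^3+H_i^3$, we also have
\begin{equation}\label{eq:variance}
\sum_i|\E w_i^2-\E\zeta_i^2|\le z\sum_i\E|\zeta_i|Y_i+\frac{z^2}4\sum_i\Var(Y_i)\le2kL.
\end{equation}
Thus $\tau^2=\Var(W)$ is within $2kL$ of one. If $|t-x|\le2k^2L$, it follows that $|t/\tau-x|\le CkL(2+|x|)$. This is at most $CL(2+|x|)^2$, and at most $(2+|x|)/2$ for small $c$. The Berry--Esseen and mean value theorems therefore give, for all such $t$,
\begin{equation}\label{eq:linear}
|\PP(W>t)-\Psi(x)|\le CL+CL(2+|x|)^2\sup_{|y|\ge|x|/2-1}\Phi'(y)\le CL.
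\end{equation}

\paragraph{Step 2: the upper bound.}
For $y\ge0$,
\[
\sqrt y-1-\tfrac12(y-1)+\tfrac12(y-1)^2=\tfrac12\sqrt y\,(\sqrt y-1)^2(\sqrt y+2)\ge0.
\]
Taking $y=v+U\le\|H\|_2^2$ shows that $\|H\|_2\ge1+U/2-U^2-2kL$. Hence $S>\Delta+z\|H\|_2$ implies $W>t-zU^2$, where $t=x-2zkL$. By \eqref{eq:linear}, it remains to prove
\begin{equation}\label{eq:strip}
\PP(t-zU^2<W\le t)\le CL.
\end{equation}
Each $\E\zeta_i^2$ is at most $L^{2/3}\le1/3$. So the indices split into two sets $A$ and $B$, each carrying at least a third of $\sum_i\E\zeta_i^2$. Write $W=W_A+W_B$ and $U=U_A+U_B$ accordingly. By \eqref{eq:variance}, $W_A$ and $W_B$ have variance at least $1/4$.

Condition on the pairs indexed by $A$. The event $\{t-4zU_A^2<W\le t\}$ then confines $W_B$ to a fixed interval of length $4zU_A^2$. By the Berry--Esseen theorem, its conditional probability is at most $C(zU_A^2+L)$. By \eqref{eq:moments}, the expectation of this bound is at most $CL$. The same holds with $A$ and $B$ exchanged. Since $U^2\le4\max\{U_A^2,U_B^2\}$, this proves \eqref{eq:strip}.

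\paragraph{Step 3: the lower bound.}
Let $t'=x+zkL$. If every $H_i\le1/k$, then $\|H\|_2\le(1+v+U)/2\le1+U/2+kL$, and so $W>t'$ implies $S>\Delta+z\|H\|_2$. By \eqref{eq:linear}, it suffices to show that $\sum_i\PP(W>t',\,H_i>1/k)\le CL$. On $\{W>t'\}$ we have $k\le2+|W|$. As $W-w_i$ is independent of $H_i$,
\begin{align*}
\PP(W>t',\,H_i>1/k)&\le k^{-3}\,\E\big[(2+|W|)^3\mathbf 1\{H_i>1/k\}\big]\\
&\le4\E|w_i|^3+4\E(2+|W-w_i|)^3\cdot k^{-3}\PP(H_i>1/k).
\end{align*}
Rosenthal's inequality gives $\E(2+|W-w_i|)^3\le C$, and Markov's inequality gives $k^{-3}\PP(H_i>1/k)\le\E H_i^3$. Summing over $i$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:validity}}
For $a\ge0$, put $a_n=a\{1+(a^2-1)/n\}^{-1/2}$. Since $(n-1)\SD(x)^2=n\|x\|_2^2-(\sum_ix_i)^2$, squaring gives the identity of \citet{Efron}:
\begin{equation}\label{eq:efron}
\sum_ix_i>a\,\SD(x)\iff\sum_ix_i>a_n\|x\|_2.
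\end{equation}
Following \citet{Pinelis}, let $g=a\{1+b(a^2-1)\}^{-1/2}$. The derivative of $\Phi(g)$ in $b$ is $g(1-g^2)\Phi'(g)/(2-2b)$, which is bounded by an absolute constant for $0\le b\le1/2$. Also, $R\ge M^{-3}\sum_i\Var(\bar\xi_i)^{3/2}\ge n^{-1/2}$. As $\Phi'$ decreases on $[0,\infty)$, we obtain
\begin{equation}\label{eq:threshold}
|\Psi(a_n+\delta)-\Psi(a+\delta)|\le C/n\le CR\qquad\text{for all }\delta\ge0.
\end{equation}
We may assume $R\le1$. Miscoverage is the event $-\sum_if_{\eta,i}>z\,\SD(f_\eta)$. In each part below we choose independent variables $X_i$ and set
\[
\zeta_i=X_i-\E X_i,\qquad\sigma_i^2=\E\zeta_i^2,\qquad\Delta=-\sum_i\E X_i.
\]
Both choices satisfy $\sum_i\sigma_i^2=1$ and $\sum_i\E|\zeta_i|^3\le8R$.

\paragraph{Part (i).}
Take $X_i=-(\bar\xi_i+\mu_i/V)/M$. Then $X=-f_\eta/(VM)$ outside an event of probability at most $R$. Moreover, $|\Delta-\delta|\le R$, where $\delta=n\CC(\eta)/(VM)\ge0$. To handle the unequal means, let
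\[
H_i=\sigma_i|X_i|/(\E X_i^2)^{1/2},
\]
with $H_i=0$ if $\sigma_i=0$. Since $\E X_i^2=\sigma_i^2+(\E X_i)^2$, we have
\[
H_i\le|X_i|,\qquad\E H_i^2=\sigma_i^2,\qquad H_i\le|\zeta_i|+\sigma_i.
\]
Thus Lemma~\ref{lem:main} applies with $L\le CR$. Together with \eqref{eq:efron} and \eqref{eq:threshold}, it gives
\[
\PP(\theta_0\notin\CI(\eta))\le R+\PP\Big(\sum_i\zeta_i>\Delta+z_n\|H\|_2\Big)\le\Psi(z+\delta)+CR.
\]

\paragraph{Part (ii).}
Let $a=|z|$. By hypothesis, $a\,\SD(f_\eta)\le a\,\SD(\xi)+\sum_i\mu_i$. Hence $\theta_0$ is covered whenever $\sum_i\xi_i>a\,\SD(\xi)$. Take $X_i=\bar\xi_i/M$ and $H_i=|X_i|$. Then $X=\xi/(VM)$ outside an event of probability at most $R$. Also $|\Delta|\le R$ and $|\sum_i\E H_i^2-1|=\sum_i(\E X_i)^2\le R$, so again $L\le CR$. The same three results give
\[
\PP(\theta_0\in\CI(\eta))\ge\PP\Big(\sum_i\zeta_i>\Delta+a_n\|H\|_2\Big)-R\ge\Psi(a)-CR=1-\alpha-CR.
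\]
Finally, $\mu_i\ge0$ implies $\|\mu\|_2\le\sum_i\mu_i$, and so $\SD(\mu)\le\sum_i\mu_i$. The condition in (ii) therefore holds if $|z|\le1$. It also holds for equal means, since then $\SD(\mu)=0$.\qed

\subsection{Proof of Corollary~\ref{cor:validity}}
For (a), take $V=B$ and assume $\Lambda\le1/4$, as we may. Because $\E\xi_i=0$, each of the three sums defining $R$ is at most $\Lambda$, and $1\ge M^2\ge1-\Lambda-\Lambda^2\ge1/2$. Hence $R\le6\Lambda$ and $VM\le B$. For (b), assume $R_*\le1/2$. Then $M^2=1-n(\E\bar\xi_1)^2\ge3/4$, so $R\le2R_*$.\qed

\section{Proofs from Section~\ref{sec:rates}}\label{sec:proof-rates}
\subsection{Proof of Theorem~\ref{thm:diameter}}
Define
\[
T(\theta)=|G(\theta)|+|z|\,\SD(f_\theta)/n,\qquad\overline T(t)=\sup_{d(\theta)<t}T(\theta).
\]
We have $\SD(f_\theta)\le\sqrt2\,\|f_\theta\|_2$. So (A2), (A4) and Jensen's inequality, followed by \eqref{eq:rates} and the monotonicity of $\phi(t)/t^q$ and $\omega(t)/t^q$, give
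\begin{equation}\label{eq:mean}
\E^*\overline T(t)\le\phi(t)+\sqrt{2/n}\,|z|\,\omega(t)\le(1+\sqrt2|z|)\,c_0\rho^{p-q}t^q\qquad(t\ge\rho).
\end{equation}
Suppose that some $\eta$ and some $\theta\in\CI(\eta)$ satisfy $d(\theta)>\max\{\lambda\rho,(2\CC(\eta)/c_0)^{1/p}\}$. Then $d(\eta)<d(\theta)$ by (A1). Since $\SD$ is a seminorm, every $t>d(\theta)$ satisfies
\[
\tfrac12c_0\,d(\theta)^p\le\CC(\theta)-\CC(\eta)\le T(\theta)+T(\eta)\le2\overline T(t).
\]
Integrating against $p\,t^{-p-1}$ over $t>d(\theta)$ yields
\[
\frac{c_0}4\le p\int_{\lambda\rho}^\infty\overline T(t)\,t^{-p-1}\,dt.
\]
By \eqref{eq:mean}, the right side has expectation at most $\frac p{p-q}(1+\sqrt2|z|)c_0\lambda^{q-p}$. Markov's inequality finishes the proof.

If $\overline T$ is not measurable, replace $\overline T(t)$ by the infimum of the measurable covers of $\overline T(t')$ over rational $t'>t$. This majorant is jointly measurable and obeys the final bound in \eqref{eq:mean}.\qed

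\subsection{Proof of Corollary~\ref{cor:diameter}}
Take $\lambda^{p-q}=\max\{1,\,6p(1+|z|)/((p-q)\varepsilon)\}$. Part (a) is then immediate from Theorem~\ref{thm:diameter} and (A5).

For (b), fix $\eta$ and put $\rho'=2^{1/(p-q)}\rho$. We have $\CC(\eta)\le h(\eta)+\E|G(\eta)|$. If $d(\eta)<\rho'$, then \eqref{eq:mean} at $t=\rho'$ gives $\E|G(\eta)|\le c_0(\rho')^p$. Otherwise, letting $t\downarrow d(\eta)$ gives $\E|G(\eta)|\le c_0d(\eta)^p/2\le\CC(\eta)/2$. In both cases,
\[
\CC(\eta)\le2h(\eta)+c_0(\rho')^p.
\]
Insert this bound in Theorem~\ref{thm:diameter} at $\eta=\widehat\theta_1$ and apply (A3).\qed

\subsection{Proof of Corollary~\ref{cor:square}}
Let $\xi_\theta=f_\theta-\E f_\theta$, and let $\epsilon_i$ be independent random signs. Khintchine's inequality states that $\|x\|_2\le\sqrt2\,\E|\sum_i\epsilon_ix_i|$ \citep{Szarek}. For independent centered processes, inserting random signs at most doubles the expected supremum of the absolute sum \citep[Lemma 2.3.6]{VW}. With suprema over $d(\theta)<t$, these facts give
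\[
\E^*\sup\|\xi_\theta\|_2\le\sqrt2\,\E^*\sup\Big|\sum_i\epsilon_i\xi_{\theta,i}\Big|\le2\sqrt2\,n\,\phi(t).
\]
Since $\SD(f_\theta)\le\sqrt2\,\|\xi_\theta\|_2+\SD(\E f_\theta)$, the bound \eqref{eq:mean} holds with an extra term $4|z|\phi(t)$, that is, with $4+\sqrt2$ in place of the final $\sqrt2$. The rest of the proof of Theorem~\ref{thm:diameter} is unchanged. Lastly, $\SD(\E f_\theta)\le\sqrt{2n}\,\omega_{\mathtt{pop}}(t)$ when $d(\theta)<t$, and $\SD(\E f_\theta)=0$ for IID observations.\qed

\end{document}
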